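# A Stallings-type theorem for finite groups, with separators of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmesin, Kontogeorgiou, Kurkofka and Turner proved a Stallings-type theorem for finite nilpotent groups and local separators of size at most two. They asked for extensions to solvable groups and to larger separators. We give both, in one theorem for all finite groups and all separator sizes $k$. For a group satisfying a law of length $\ell$, locality $O(\ell\log 2k)$ suffices, and this is optimal up to an absolute constant. For nilpotent groups of class $n$, locality $2^{n+1}$ suffices for every $k$. This is also the exact threshold in the original theorem, which required $\max\{4^{n+1},20\}$.

## 1. Introduction

Cayley graphs are simple and are taken with respect to finite generating sets $S=S^{-1}\not\ni1$. We count $C_2\times C_2$ as dihedral and write $[x,y]=xyx^{-1}y^{-1}$. The $r$-local cover $G_r$ of a graph $G$, introduced in [2], is recalled in Section 2.

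### Previous results

**Theorem (Carmesin, Kontogeorgiou, Kurkofka and Turner [1]).** *Let $\Gamma$ be a finite nilpotent group of class at most $n$, and let $r\ge\max\{4^{n+1},20\}$. The following are equivalent.*

- (a) *The $r$-local cover of some Cayley graph of $\Gamma$ has two ends separated by at most two vertices.*
- (b) *Some Cayley graph of $\Gamma$ has an $r$-local separator of size at most two, and $|\Gamma|>r$.*
- (c) *$\Gamma\cong C_i\times C_j$ with $i>r$ and $j\in\{1,2\}$.*

The two open problems of [1] ask to extend this to solvable groups and to separators of size at least three. To my knowledge, neither has been solved and the bound on $r$ has not been improved. Jacobs, Knappe and Kurkofka [3] have since defined local separators of every size. For ordinary small separators of vertex-transitive graphs there is a structure theorem of DeVos and Mohar [6].

### Local separators

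For a vertex set $X$ of a connected graph $G$, let $\partial X$ be the set of edges with exactly one end in $X$. Let $\mathrm N(X)$ be the set of neighbours of $X$ outside $X$. A *cut* is an edge set of the form $\partial U$, and its *sides* are $U$ and $V(G)\setminus U$.

Following [3], relate two edges of $\partial X$ if they lie on a cycle $O$ of length at most $r$ and are incident with the same component of $O-X$. The classes of the equivalence relation this generates are the *$r$-local components* at $X$. If there are at least two, $X$ is an *$r$-local separator*.

For larger separators some non-degeneracy condition is necessary, because the neighbourhood of a vertex separates that vertex from the rest of the graph. We call an $r$-local separator $X$

- *essential* if some $r$-local component at $X$ is not a cut of $G$;
- *trivial* if every $r$-local component at $X$ is a cut with a side of at most $128|X|^3$ vertices.

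Thus essential separators are non-trivial. Regard $G$ as a metric graph with edges of length one. A vertex set is *$r$-compact* if it lies in a closed ball of radius $r/4$, whose centre need not be a vertex. The separators in (b) are always essential and $r$-compact (Lemma 11).

### New results

For a finite group $\Gamma$, an integer $k\ge1$ and $r\ge3$, consider the following statements.

- **(i)** The $r$-local cover of some Cayley graph of $\Gamma$ has two ends separated by at most $k$ vertices.
- **(ii)** Some Cayley graph of $\Gamma$ has an essential $r$-compact $r$-local separator of size at most $k$.
- **(iii)** $\Gamma$ has a normal subgroup $N$ with $|N|\le k$ and $\Gamma/N$ cyclic or dihedral.
- **(iv)** Some Cayley graph of $\Gamma$ has a non-trivial $r$-local separator of size at most $k$.

Let $\ell(\Gamma)$ be the least $\ell$ such that every pair $a,b\in\Gamma$ satisfies $w(a,b)=1$ for some non-empty reduced word $w$ of length at most $\ell$. The word may depend on the pair.

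**Theorem 1.** *Let $\Gamma$ be any finite group with $|\Gamma|>kr$. If*
$$r\ge 2\,\ell(\Gamma)\,(\lfloor\log_2k\rfloor+3),$$
*then (i), (ii) and (iii) are equivalent. If $r\ge6\,\ell(\Gamma)\,k^{\log_23}$, they are also equivalent to (iv).*

Groups of exponent $e$ have $\ell(\Gamma)\le e$. Solvable groups of derived length at most $d$ have $\ell(\Gamma)\le\beta(d)$, where $\beta(d)$ is the length of a shortest non-trivial word in the $d$th derived subgroup of the free group $F_2$. We have $\beta(d)\le4^d$: iterate $(x,y)\mapsto([x,y],[x,y^{-1}])$, which sends free pairs to free pairs. So for these groups
$$r\ge 2\cdot4^d(\lfloor\log_2k\rfloor+3)$$
suffices for (i)–(iii). This answers both problems of [1].

For nilpotent groups the locality need not depend on $k$.

**Theorem 2.** *Let $\Gamma$ be a finite nilpotent group of class at most $n$, where $n\geq1$, with $|\Gamma|>kr$. If $r\ge2^{n+1}$, then (i) and (ii) are both equivalent to*

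- **(iii′)** *$\Gamma$ has a normal subgroup $N$ with $|N|\le k$ and $\Gamma/N$ cyclic.*

*If $r\ge3\cdot2^n-2$, they are also equivalent to (iv).*

**Corollary 3.** *For every $n\ge1$, the theorem of [1] holds as stated for all $r\ge2^{n+1}$. It fails for all $r$ with $2\le r<2^{n+1}$.*

**Theorem 4 (sharpness).** *In each of the following cases there is a finite group $\Gamma$ with $|\Gamma|>kr$ for which (iii) fails.*

1. *For $m\ge1$, $j\ge3$, $k=2^m$ and $r=2^jm$: a group satisfying (i), of derived length at most $j+2$, with $\ell(\Gamma)\le2^{j+3}$.*
2. *For $m\ge1$, $k=2^m$ and $r=4m+7$: a metabelian group satisfying (i).*
3. *For $d,k\ge1$ and $3\le r<\beta(d)$: a group of derived length at most $d$ satisfying (i).*
4. *For primes $p\ge7$ with $p\equiv3\pmod 4$, $k=4p$ and $r=p-1$: a metabelian group satisfying (iv).*

By part 1, the first bound of Theorem 1 cannot be replaced by $\frac18\ell(\Gamma)\log_2k$. By parts 2 and 3, its dependence on $k$ is optimal for each fixed derived length $d\ge2$, and its dependence on $d$ is optimal for each fixed $k$, up to constants. Part 4 shows that (iv) needs $r$ at least linear in $k$. I do not know whether the exponent $\log_23$ can be lowered to $1$.

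The method is to let the covering group act on a tree, and then to show that short relations force this tree to contain an invariant line. Finding short free subsemigroups through tree actions goes back to Bucher and de la Harpe [11]. For free subgroups there is no uniform length bound in general [12]. We obtain one that is logarithmic in the order of the edge stabilisers. The use of iterated commutators as short relations comes from [1].

## 2. Preliminaries

Let $G=\operatorname{Cay}(\Gamma,S)$, and allow $r\ge3$ to be real. The *$r$-local cover* $p\colon G_r\to G$ corresponds to the normal subgroup of $\pi_1(G)$ generated by the cycles of length at most $r$. As observed in [2], it is the Cayley graph, with respect to $S$, of
$$\Gamma_r=\langle S\mid\text{all words in $S$ of length at most $r$ that equal $1$ in }\Gamma\rangle .$$
Closed walks of length at most $r$ in $G$ lift to closed walks. Every cycle of $G_r$ is a sum modulo 2 of cycles of length at most $r$.

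We use the following known results.

**Theorem A** (Carmesin, Hamann and Miraftab [4], as stated in [5, Theorem 3.2]). *If a group acts on a locally finite graph and $k\in\mathbb N$, then the graph has an invariant tree-decomposition of adhesion at most $k$ that distinguishes every two ends separable by at most $k$ vertices.*

**Theorem B.** *Let $G$ be a finite connected vertex-transitive graph.*

1. (Mader, Watkins [8].) *If $G$ has degree at least three, then deleting at most two vertices leaves it connected.*
2. (Babai and Szegedy [7].) *If $A\subseteq V(G)$ and $0<|A|\le|V(G)|/2$, then $|A|\le|\mathrm N(A)|(\operatorname{diam}G+1)$.*
3. (DeVos and Mohar [6].) *Let $A$ be as in 2, with $G[A\cup\mathrm N(A)]$ connected, and put $h=|\mathrm N(A)|$. Suppose that $\operatorname{diam}G\ge31(h+1)^2$ and $|A|>2h^3+h^2$. Then $V(G)$ has a partition into blocks of size at most $h/2$, arranged in a circuit, such that $\operatorname{Aut}G$ preserves both the partition and the circuit.*

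We also use standard facts about actions on trees without inversions [9, §I.6], [10].

- **(T1)** Every element is elliptic or hyperbolic. An elliptic element $g$ has a non-empty fixed subtree $\operatorname{Fix}(g)$. A hyperbolic element has exactly one invariant line, its axis, along which it translates.
- **(T2)** Finitely many pairwise intersecting subtrees have a common vertex. If a group generated by a finite set $S$ has no global fixed vertex, then some element of $S\cup S^2$ is hyperbolic.
- **(T3)** If $g$ is elliptic and a subtree $Y$ misses $\operatorname{Fix}(g)$, then $gY\cap Y=\emptyset$. Indeed, $g$ fixes the midpoint of every segment $[y,gy]$.
- **(T4)** Two hyperbolic elements freely generate a free group if their axes are disjoint or meet in a segment shorter than both translation lengths. This is the ping-pong lemma.

## 3. From ends to group structure

**Lemma 5.** *Suppose a Cayley graph of a group $\Lambda$ has two ends separated by at most $k$ vertices. Then $\Lambda$ acts on a tree without inversions, without a global fixed vertex, and with edge stabilisers of order at most $k$.*

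*Proof.* Take an invariant tree-decomposition $(T,(V_t))$ from Theorem A. Since the graph is connected, the nodes with non-empty bags form an invariant subtree whose adhesion sets are all non-empty. Restrict to this subtree.

The setwise stabiliser of an edge acts freely on its adhesion set, so it has order at most $k$. In particular, the infinite group $\Lambda$ stabilises no edge.

If $\Lambda$ fixed a node $t$, then $V_t=\Lambda$ by transitivity. For every edge of $T$, the bags on the side away from $t$ would then lie in its finite adhesion set. No edge would distinguish two ends, a contradiction. Subdividing every edge once gives the required action. ∎

**Lemma 6.** *Let $\Lambda=\langle S\rangle$ act on a tree as in Lemma 5, and put $q=\lfloor\log_2k\rfloor$. Either $\Lambda$ preserves a line, or two elements of $S$-length at most $2q+6$ freely generate a free group of rank two.*

*Proof.* By (T2) there is a hyperbolic $g$ of length at most two. Let $L$ be its axis and $\tau\ge1$ its translation length.

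We first show:

> $(*)$ If $e$ is an edge of $L$, then every element fixing $e,ge,\dots,g^qe$ fixes $L$ pointwise.

Let $P_j$ be the subgroup fixing each of $e,ge,\dots,g^je$. Since $|P_0|\le k<2^{q+1}$, the chain $P_0\ge\dots\ge P_{q+1}$ has $P_j=P_{j+1}$ for some $j\le q$. Now $P_{j+1}=P_j\cap gP_jg^{-1}$ and $P_j$ is finite, so $g$ normalises $P_j$. Hence $P_j$ fixes $g^ie$ for all $i\in\mathbb Z$, and therefore fixes $L$. As $P_q\le P_j$, this proves $(*)$.

Suppose $L$ is not invariant, and choose $s\in S$ with $sL\ne L$. The element $h=sgs^{-1}$ has axis $sL$ and translation length $\tau$. We claim that $L\cap sL$ is empty or has length at most $(q+1)\tau$.

Otherwise, parametrise $L$ so that $g$ acts by $x\mapsto x+\tau$ and $L\cap sL$ contains the path $[0,(q+1)\tau+1]$. One element $h'\in\{h,h^{-1}\}$ agrees with $g$ on $[0,q\tau+1]$. By $(*)$, the element $g^{-1}h'$ fixes $L$ pointwise. So $h'$ preserves $L$, and (T1) gives $sL=L$, a contradiction.

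By (T4), the elements $g^{q+2}$ and $sg^{q+2}s^{-1}$ freely generate a free group. Both have length at most $2q+6$. ∎

Define words
$$v_0(x,y)=x,\qquad v_{j+1}=v_j\,y\,v_j^{-1}.$$
Then $v_n$ has length $2^{n+1}-1$. For $n\ge1$, induction gives $v_ny^{-1}=[\dots[[x,y],y],\dots,y]$ with $n$ copies of $y$. So the Engel law $v_n(x,y)=y$, a relation of length $2^{n+1}$, holds in every nilpotent group of class at most $n$.

**Lemma 7.** *Let $\Lambda=\langle S\rangle$ act on a tree without inversions and without a global fixed vertex. Suppose $v_n(t,s)=s$ for all $s,t\in S$. Then $\Lambda$ preserves a line and acts on it by translations.*

*Proof.* Suppose first that all generators are elliptic. By (T2), some $s,t\in S$ have disjoint fixed trees. Put $Y=\operatorname{Fix}(s)$ and $u_j=v_j(t,s)$. Every $u_j$ is elliptic, and $\operatorname{Fix}(u_0)$ misses $Y$. If $\operatorname{Fix}(u_j)$ misses $Y$, then so does $\operatorname{Fix}(u_{j+1})=u_jY$, by (T3). This contradicts $u_n=s$.

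So some $s\in S$ is hyperbolic, with axis $L$. Let $t\in S$ and again put $u_j=v_j(t,s)$. The element $u_{j+1}$ is hyperbolic with axis $u_jL$. Hence, if $u_{j+1}$ preserves $L$, so does $u_j$. Since $u_n=s$ preserves $L$, so does $u_0=t$. Thus $L$ is invariant.

Finally, suppose some $t\in S$ acts on $L$ as the reflection in a point $z$. Put $w_j=v_j(s,t)$. Then $w_0=s$ moves $z$. If $w_j$ moves $z$, then $w_{j+1}$ is the reflection in $w_jz\ne z$, so it too moves $z$. This contradicts $w_n=t$. ∎

**Proposition 8.** *Let $G$ be a Cayley graph of a finite group $\Gamma$. Suppose that $G_r$ has two ends separated by at most $k$ vertices.*

1. *If $r\ge2\ell(\Gamma)(\lfloor\log_2k\rfloor+3)$, then $\Gamma_r$ has a normal subgroup $F$ with $|F|\le k$ and $\Gamma_r/F$ infinite cyclic or infinite dihedral. Hence (iii) holds.*
2. *If $\Gamma$ is nilpotent of class at most $n$ and $r\ge2^{n+1}$, then there is such an $F$ with $\Gamma_r/F\cong\mathbb Z$. Hence (iii′) holds.*

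*Proof.* Let $\Gamma_r$ act on a tree as in Lemma 5.

In case 1, suppose there is no invariant line. Take a free pair $a,b\in\Gamma_r$ from Lemma 6. Their images in $\Gamma$ satisfy a non-empty reduced relation $w$ of length at most $\ell(\Gamma)$. Then $w(a,b)$ is represented by a word in $S$ of length at most $r$ that is trivial in $\Gamma$. So it is trivial in $\Gamma_r$, a contradiction.

In case 2, the relations $v_n(t,s)=s$ for $s,t\in S$ hold in $\Gamma_r$. Lemma 7 gives an invariant line on which $\Gamma_r$ acts by translations.

In either case, let $F$ be the kernel of the action on the line. It fixes an edge, so $|F|\le k$. The quotient is an infinite group of automorphisms of a line, so it has the stated form. Take $N$ to be the image of $F$ in $\Gamma$. ∎

## 4. Compact local separators

An *$r$-cocycle* is an edge set that meets every cycle of length at most $r$ in an even number of edges. It is *essential* if it is not a cut. An edge set is a cut exactly when it meets every cycle evenly. A vertex set *covers* an edge set if it contains an end of each edge.

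Every $r$-local component at $X$ is an $r$-cocycle covered by $X$. Indeed, on a cycle $O$ of length at most $r$, the components of $O-X$ pair up the edges of $\partial X$ into related pairs.

**Lemma 9.** *If a Cayley graph $G$ has an essential $r$-cocycle $D$ covered by an $r$-compact set $X$, then $G_r$ has two ends separated by $|X|$ vertices.*

*Proof.* Let $X$ lie in the ball of radius $r/4$ about $z$, and fix a geodesic from $z$ to each vertex of $X$. For each lift $\hat z$ of $z$, lifting these geodesics gives a set $X(\hat z)$ that maps bijectively onto $X$. These sets partition $p^{-1}(X)$.

Two vertices of $p^{-1}(X)$ at distance at most $r/2$ lie in the same set. To see this, project a shortest path between them and add the two fixed geodesics. The result is a closed path of length at most $r$, so it lifts to a closed path.

Fix $\hat X=X(\hat z)$, and let $\hat D$ consist of the edges of $p^{-1}(D)$ incident with $\hat X$. The preceding paragraph has two consequences.

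- The map $p$ sends $\hat D$ bijectively onto $D$.
- A cycle of $G_r$ of length at most $r$ that meets $\hat X$ avoids $p^{-1}(X)\setminus\hat X$. It therefore meets $\hat D$ exactly where it meets $p^{-1}(D)$, which is in an even number of edges.

Cycles avoiding $\hat X$ miss $\hat D$. So $\hat D$ meets all cycles of length at most $r$ evenly, and hence all cycles of $G_r$ evenly. Thus $\hat D=\partial U$ for some $U\subseteq V(G_r)$.

Suppose $U$ is finite, and put $f(v)=|U\cap p^{-1}(v)|$. The lifts of an edge $vw$ form a perfect matching between the fibres of $v$ and $w$. The number of them in $\partial U$ is therefore congruent to $f(v)+f(w)$ modulo 2. It follows that $D=\partial\{v:f(v)\text{ is odd}\}$, a contradiction.

The same argument applies to the complement of $U$, so both sides are infinite. Since $\hat X$ covers $\partial U$ and $G_r$ is connected and locally finite, $G_r-\hat X$ has at least two infinite components. ∎

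**Lemma 10.** *Let $M>r\ge3$, and let $f\colon V(G)\to\mathbb Z/M$ change by $0$ or $\pm1$ along every edge. Suppose $f$ is bijective on some cycle $O$. Then $X=f^{-1}(0)$ is an essential $r$-local separator.*

*Proof.* The end outside $X$ of each edge in $\partial X$ has value $1$ or $-1$. A path in $G-X$ joining these two values has at least $M-1$ vertices. So it cannot lie on a cycle of length at most $r$ that meets $X$. Hence the value is constant on each local component.

The two edges of $O$ in $\partial X$ therefore lie in different local components. Each of these meets $O$ in exactly one edge, so it is not a cut. ∎

We now compare our definition with that of [1]. Let $B_r(x)$ be the union of the closed walks of length at most $r$ through $x$. For $|X|\in\{1,2\}$, the *connectivity graph* has vertex set $\mathrm N(X)$. Two vertices are adjacent in it if they lie in one component of $B_r(x)-X$ for some $x\in X$. In [1], the set $X$ is an $r$-local separator if this graph is disconnected and $X$ has diameter at most $r/2$.

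**Lemma 11.** *In a finite Cayley graph $G$ with more than $r\ge3$ vertices, every $r$-local separator $X$ in the sense of [1] is $r$-compact and essential.*

*Proof.* For compactness, use the midpoint of a shortest path joining the vertices of $X$. If $G$ is a cycle, every local component is a single edge, which is not a cut. Otherwise $G-X$ is connected by Theorem B(1).

Colour $\mathrm N(X)$ by the components of the connectivity graph. Edges in the same local component have outer ends of the same colour.

We claim that two vertices of different colours are joined by a path with non-empty interior contained in $X$. This is clear if $G[X]$ is connected. Otherwise $X=\{x,y\}$ with $x,y$ non-adjacent. The interior of a shortest $x$–$y$ path lies in $B_r(x)-X$, so $x$ and $y$ have neighbours of a common colour. As there are at least two colours, one of $x,y$ has neighbours of two colours. This proves the claim.

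Close this path to a cycle through $G-X$. The cycle has exactly two edges in $\partial X$, and they lie in different local components. Neither component is a cut. ∎

## 5. Local separators of arbitrary shape

A non-compact local separator may wind around the graph, so that Lemma 9 does not apply. We deal with this by passing to a smaller scale. Put $\alpha=\log_23$.

**Lemma 12.** *Let $\lambda\ge3$ and $r\ge\lambda k^\alpha$. Suppose $G$ has an essential $r$-cocycle covered by at most $k$ vertices. Then for some $m$ with $1\le m\le k$ and for $\rho=\lambda m^\alpha$, there is an essential $\rho$-cocycle covered by a $\rho$-compact set of $m$ vertices.*

*Proof.* Choose an essential $r$-cocycle $D$ and a set $X$ covering it, with $|X|$ minimum. Then $1\le|X|\le k$.

Call a non-empty $Y\subseteq X$ a *cluster* if it is $\lambda|Y|^\alpha$-compact. Singletons are clusters. Partition $X$ into as few clusters as possible, and let $Y$ be a smallest part. Put $m=|Y|$, $\rho=\lambda m^\alpha\le r$ and $R=\rho/4$.

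We claim that every other part $Y'$ is at distance greater than $\rho/2=2R$ from $Y$. Suppose not. Put $m'=|Y'|\ge m$ and $R'=\lambda(m')^\alpha/4$. The centres $z,z'$ of the balls containing $Y,Y'$ have distance at most $3R+R'$. So there is a point within $R+R'$ of $z$ and within $2R$ of $z'$. The ball of radius $2R+R'$ about this point contains $Y\cup Y'$. By convexity,
$$(m+m')^\alpha-(m')^\alpha\ge(2m)^\alpha-m^\alpha=2m^\alpha .$$
Hence $2R+R'\le\lambda(m+m')^\alpha/4$, and $Y\cup Y'$ is a cluster. This contradicts the choice of the partition.

Let $D_Y$ consist of the edges of $D$ incident with $Y$. A cycle of length at most $\rho$ that meets $Y$ avoids $X\setminus Y$, so it meets $D_Y$ exactly where it meets $D$. Thus $D_Y$ is a $\rho$-cocycle.

If $D_Y$ were a cut, then $D\setminus D_Y$ would be an essential $r$-cocycle covered by $X\setminus Y$. This contradicts the minimality of $X$. ∎

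For nilpotent groups, averaging removes the dependence on $k$.

**Lemma 13.** *Let $\Gamma$ be finite and nilpotent of class at most $n$, and let $r\ge3\cdot2^n-2$. If $G=\operatorname{Cay}(\Gamma,S)$ has an essential $r$-local separator $X$ with $|X|\le k$, then (iii′) holds.*

*Proof.* The left-normed commutators of $n+1$ generators have length at most $3\cdot2^n-2$. They are therefore trivial in $\Gamma_r$, so $\Gamma_r$ is nilpotent of class at most $n$. Write $u\mapsto\bar u$ for the map $\Gamma_r\to\Gamma$, and let $K$ be its kernel.

Let $D$ be a local component at $X$ that is not a cut. Give an oriented edge of $D$ weight $1$ if it leaves $X$ and weight $-1$ if it enters $X$. Give all other edges weight $0$. Every cycle of length at most $r$ has total weight zero, and hence so does every closed walk of length at most $r$. Some cycle meets $D$ oddly and so has non-zero weight.

For $g\in\Gamma$ and $u\in\Gamma_r$, let $c(g;u)$ be the weight of a walk from $g$ labelled by a word representing $u$. This is well defined, and
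$$c(g;uv)=c(g;u)+c(g\bar u;v).$$
Thus $\psi(u)=c(1;u)$ defines a non-zero homomorphism $K\to\mathbb Z$. It satisfies $\psi(vuv^{-1})=c(\bar v;u)$ for $u\in K$ and $v\in\Gamma_r$.

Conjugation by $v$ induces a linear map $J$ of $K^{\mathrm{ab}}\otimes\mathbb Q$. By nilpotency, $(J-1)^n=0$. Also $J$ has finite order, since a positive power of $v$ lies in $K$. So $J=1$. Therefore $c(g;u)=\psi(u)$ for all $g\in\Gamma$ and $u\in K$.

Now
$$\Phi(u)=\sum_{g\in\Gamma}c(g;u)$$
is a homomorphism $\Gamma_r\to\mathbb Z$ that equals $|\Gamma|\psi$ on $K$. It therefore induces a homomorphism $\varphi\colon\Gamma\to\mathbb Z/|\Gamma|$.

Since $\Phi\ne0$, some $s\in S$ has $\Phi(s)\ne0$. In the sum defining $\Phi(s)$, at most $k$ terms equal $1$, at most $k$ equal $-1$, and the rest vanish. So $0<|\Phi(s)|\le k$, and $\varphi(s)$ has order at least $|\Gamma|/k$. The subgroup $N=\ker\varphi$ is as required. ∎

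The remaining non-trivial separators give ordinary separations with two large sides. These are covered by the theorem of DeVos and Mohar.

**Lemma 14.** *Suppose a Cayley graph $G$ of a finite group $\Gamma$ has a cut covered by a set $X$, and both sides of the cut have more than $128|X|^3$ vertices. Then (iii) holds with $k=|X|$.*

*Proof.* Let $U$ be the smaller side and put $A=U\setminus X$. Then $\mathrm N(A)\subseteq X$ and $|A|>127k^3$.

Split $A$ into sets $A_i$ according to the components of $G[A\cup\mathrm N(A)]$. The sets $\mathrm N(A_i)$ are non-empty and disjoint. So for some $i$, with $h=|\mathrm N(A_i)|\le k$, we have $|A_i|>127k^2h$.

Theorem B(2) gives $\operatorname{diam}G\ge126k^2\ge31(h+1)^2$. Also $|A_i|>2h^3+h^2$, so Theorem B(3) applies. Let $N$ be the kernel of the action of $\Gamma$ on the circuit of blocks. It acts freely on a block, so $|N|\le k$. The quotient embeds in a dihedral group, so it is cyclic or dihedral. ∎

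## 6. Proofs of the main theorems

**Proof of Theorems 1 and 2.** In both theorems $r\ge4$. Lemma 9 gives (ii)⇒(i). Proposition 8 gives (i)⇒(iii) in Theorem 1 and (i)⇒(iii′) in Theorem 2. These implications do not use $|\Gamma|>kr$.

Assume (iii) or (iii′). Then $\Gamma/N$ has order $M>r$, and it has a generating set $\bar S$ whose Cayley graph is an $M$-cycle. Let $S$ be the preimage of $\bar S\cup\{1\}$, with the identity removed. In $\operatorname{Cay}(\Gamma,S)$ the cosets of $N$ are cliques arranged in an $M$-cycle, and consecutive cosets are completely joined. By Lemma 10, $N$ is an essential $r$-local separator. It lies in a ball of radius $1\le r/4$. Thus (ii) holds, and so does (iv).

Finally, assume (iv) and the stronger bound on $r$. Let $X$ be a non-trivial local separator of size at most $k$.

Suppose $X$ is not essential. Then Lemma 14 gives (iii). In Theorem 2 the quotient has order greater than $r\ge2^{n+1}$. A dihedral group of class at most $n$ has order at most $2^{n+1}$, so the quotient is cyclic.

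Suppose $X$ is essential. In Theorem 2, apply Lemma 13. In Theorem 1, apply Lemma 12 with $\lambda=6\ell(\Gamma)$, followed by Lemma 9. For some $m\le k$, the cover $G_\rho$ has two ends separated by $m$ vertices, where
$$\rho=6\ell(\Gamma)m^\alpha\ge2\ell(\Gamma)(\lfloor\log_2m\rfloor+3).$$
Proposition 8 now gives (iii). ∎

**Proof of Corollary 3.** Let $r\ge2^{n+1}$. Lemmas 11 and 9 give (b)⇒(a).

Assume (a). By Proposition 8, $\Gamma_r$ is $\mathbb Z$ or $\mathbb Z\times C_2$. So $\Gamma$ is abelian with a cyclic subgroup of index at most two. Hence $\Gamma\cong C_i\times C_j$, where $j\le2$ and $i$ is the exponent of $\Gamma$. Some generator has infinite order in $\Gamma_r$, so it has order greater than $r$ in $\Gamma$. Thus $i>r$, which is (c).

Assume (c). Take the standard generators and $X=\{0\}\times C_j$. For $x\in X$, the ball $B_r(x)$ projects into the path $-\lfloor r/2\rfloor,\dots,\lfloor r/2\rfloor$ of the $i$-cycle. So $B_r(x)-X$ has no path from first coordinate $1$ to first coordinate $-1$. This gives (b).

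Now let $2\le r<2^{n+1}$. The dihedral group of order $2^{n+1}$ has class $n$, and one of its Cayley graphs is a cycle of length greater than $r$. It satisfies (a) and (b) but not (c). ∎

**Remark.** For general $k$, the hypothesis $|\Gamma|>kr$ cannot be traded for the requirement $|\Gamma/N|>r$ in (iii′). For odd $r\ge9$, let
$$\Gamma=(Q_8\times\mathbb Z)/\langle(-1,r-1)\rangle ,$$
with the standard generators. The group $Q_8\times\mathbb Z$ has a presentation with relators of length four, and all non-trivial elements of the kernel have length greater than $r$. So $\Gamma_r=Q_8\times\mathbb Z$, and (i) holds with $k=8$. But the abelianisation of $\Gamma$ has exponent $r-1$.

## 7. Proof of Theorem 4

### Parts 1 and 2

We start from the standard truncated presentation of the lamplighter group. Write $a_i=t^iat^{-i}$, and let
$$\Lambda=\langle a,t\mid a^2,\ [a_0,a_i]\ (1\le i\le m)\rangle,\qquad S=\{a,t,t^{-1}\}.$$
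The relators have length at most $4m+4$. The group $\Lambda$ is an HNN extension of $A=\langle a_0,\dots,a_m\rangle\cong C_2^{m+1}$.

Its Bass–Serre tree $T$ has vertices $gA$ and edges $\{gA,gtA\}$. The stabiliser of the edge $\{A,tA\}$ is $E=\langle a_1,\dots,a_m\rangle$. Under $g\mapsto gA$, the edges of $\operatorname{Cay}(\Lambda,S)$ that map onto this edge are the $\{g,gt\}$ with $g\in E$. So the $2^m=k$ vertices of $E$ separate the rays $(t^i)_{i>0}$ and $(t^{-i})_{i>0}$.

Choose $M>r+2m$. Let $K_0$ be the kernel of the natural map $\Lambda\to W=C_2\wr C_M$, and let $K_{i+1}$ be generated by the squares of the elements of $K_i$. Each $K_i$ is normal and of finite index in $\Lambda$. Put $\Gamma=\Lambda/K_j$, with $j=0$ in part 2.

The group $\Gamma$ has derived length at most $j+2$. It satisfies the law $[x,y]^{2^{j+1}}=1$, of length $2^{j+3}$. Also $|\Gamma|\ge M2^M>kr$.

Statement (iii) fails. Otherwise $W$ would have a cyclic or dihedral quotient of order at least $M2^{M-m}$. It would then have an element of order at least $M2^{M-m-1}>2M$. But every element of $W$ has order dividing $2M$.

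In both parts $r\ge4m+4$. It therefore suffices to show that $K_j$ has no non-trivial element of length at most $r$. Then $\Gamma_r=\Lambda$, and (i) holds.

**Part 1.** We use a doubling argument, in the spirit of the girth estimates for derived subgroups in [13]. The *height* of a vertex $gA$ is the exponent sum of $t$ in $g$. It changes by $\pm1$ along each edge. A *turn* of a path is an interior vertex at which the height has a local maximum or minimum. Since $A$ embeds in $W$, the group $K_0$ acts freely on $T$.

*Claim. If $1\ne g\in K_i$ and $x$ is a vertex with $d(x,gx)<M$, then $[x,gx]$ has at least $2^i$ turns.*

For $i=0$, the heights of $x$ and $gx$ are congruent modulo $M$, and hence equal. So the path has a turn.

Now let $1\ne g\in K_{i+1}$. By passing to a subpath, we may assume that $x$ lies on the axis of $g$. Let $e$ be the first edge of $[x,gx]$. For $h\in K_i$, count modulo 2 the edges of $[x,hx]$ in the orbit $K_ie$. This defines a homomorphism $K_i\to\mathbb Z/2$, which vanishes at $g$. So $he$ lies on $[x,gx]$ for some $1\ne h\in K_i$.

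We have $h\ne g$, because $ge$ lies beyond $gx$ on the axis. By freeness, $hx$ is an interior vertex of $[x,gx]$. By induction, each of $[x,hx]$ and $[hx,(gh^{-1})hx]$ has at least $2^i$ turns. This proves the claim.

Suppose $1\ne g\in K_j$ has length at most $2^jm$. Cut a word for $g$ into $q\le2^j$ blocks of length at most $m$. In each block, the $t$-exponent sums of the prefixes lie in an interval $[-i,m-i]$ with $0\le i\le m$. So the block equals $t^{-i}bt^{i'}$ for some $b\in A$ and some integer $i'$. Conjugating $g$ by a power of $t$ of length at most $m$ gives
$$g'=b_1t^{n_1}\cdots b_qt^{n_q}\in K_j\setminus\{1\},\qquad b_1,\dots,b_q\in A,$$
with $d(A,g'A)\le r+2m<M$.

This expression gives a walk from $A$ to $g'A$ made of $q$ paths of monotone height. Deleting backtracks does not increase the number of changes of direction. So $[A,g'A]$ has at most $q-1<2^j$ turns, contradicting the claim.

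**Part 2.** Let $u$ be a shortest word representing a non-trivial element of $K_0$, and suppose $|u|\le r<M$. Its $t$-exponent sum is zero. So $u=a_{i_1}\cdots a_{i_q}$ in $\Lambda$, where the indices are the heights at which the letters $a$ occur. Since $u$ is trivial in $W$ and the indices differ by less than $M$, each index occurs an even number of times.

Let $i$ be the largest index. Between any two cyclically consecutive occurrences of $i$ there is an index less than $i-m$. Otherwise these two letters would commute with everything between them, and deleting them would give a shorter word for a conjugate of $u$.

Reading $u$ cyclically, the height therefore falls by at least $m+1$ and rises again at least twice. Also there are at least four letters $a$. Hence $|u|\ge4(m+1)+4>r$, a contradiction.

### Part 3

Free solvable groups are residually finite [14]. So $F_2/F_2^{(d)}$ has a finite quotient $\Gamma$ in which no non-empty reduced word of length less than $\beta(d)$ is trivial. We may also require that $\Gamma$ maps onto $C_M\times C_M$ for an odd $M>kr$.

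The $r$-local cover of the corresponding Cayley graph is the 4-regular tree, so (i) holds. Every cyclic or dihedral quotient of $C_M\times C_M$ has a kernel of order at least $M>k$, so (iii) fails.

### Part 4

Let $\Gamma=\mathbb F_p^2\rtimes\langle\sigma\rangle$, where $\sigma(x,y)=(-y,x)$. Use the generators $\sigma^{\pm1}$ and $(\pm1,0)$. The first coordinate in $\mathbb F_p^2$ changes by $0$ or $\pm1$ along every edge, and it is bijective on the cycle $\langle(1,0)\rangle$. Lemma 10 gives an essential $(p-1)$-local separator of size $4p$, so (iv) holds. Also $|\Gamma|=4p^2>kr$.

Since $p\equiv3\pmod4$, the subgroup $\mathbb F_p^2$ is minimal normal. It is also its own centraliser, so every non-trivial normal subgroup contains it. As $p^2>4p$ and $\Gamma$ is neither cyclic nor dihedral, (iii) fails. ∎
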